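\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\col}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\begin{document}

\title[Norming states and oplications]{Norming states and
the oplication theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher's `oplication theorem' says that a completely contractive
unital action of one operator space on another is implemented by left
multipliers.  It contains the standard characterizations of operator
algebras and operator modules.  We give a short proof, whose main step
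is to pick a state at which a positive operator attains its norm.
This step replaces the extension, factorization and rigidity arguments
of earlier proofs.  The noncommutative Shilov boundary is needed only
because the multiplier algebra is defined in terms of it.  We also
obtain a metric description of the order in this boundary, and the
multiplier theorem of Blecher, Effros and Zarikian.
\end{abstract}

\maketitle

\section{Introduction.}

Much of the algebraic structure of a space of operators is encoded in
its matrix norms.  The best known instances are the characterization of
unital operator algebras by Blecher, Ruan and Sinclair \cite{BRS}
(`BRS'), and that of operator modules by Christensen, Effros and
Sinclair \cite{CES} (`CES').  In \cite{Bsh} Blecher traced both to a
common source.  Using the noncommutative Shilov boundary of Arveson and
Hamana \cite{Arv,Ham}, he attached to each operator space $X$ an
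operator algebra $\M_l(X)$ of left multipliers.  He then showed that
every completely contractive unital action on $X$, associative or not,
comes from a complete contraction into $\M_l(X)$.  This `oplication
theorem' is the main result of \cite{Bsh}, and our aim is to give an
elementary proof of it.

Several proofs are known.  The first, sketched at the end of
\cite[\S 5]{Bsh}, passes to the second dual of the injective envelope
and uses a stable isomorphism theorem for self-dual modules.  The proofs
of \cite[Theorem 5.2]{Bsh} and \cite[Theorem 2.1]{BP} follow an argument
of Le Merdy, which applies the factorization theorem for completely
bounded bilinear maps infinitely often and takes a limit.  The shortest
earlier proof that we know is in \cite[Theorem 1.10]{Bdual}.  It rests
on a theorem of Blecher, Effros and Zarikian \cite[Theorem 4.6]{BEZ}
(`BEZ'), inspired by work of Werner \cite{W}, which recognizes a
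multiplier $T$ from the map $T \oplus Id$ on columns of length two.
Paulsen's simplified proof of BEZ (see \cite[Theorem 4.5.2]{BLM} and
\cite[Chapter 16]{P}) extends this map to the injective envelope of an
operator system of $3 \times 3$ matrices.  It draws on Paulsen's
off-diagonal lemma, injectivity, the Choi--Effros product, rigidity, and
Choi's multiplicative domain lemma.

The idea used here is already visible for a space of functions on a
compact set.  Suppose that replacing the entry $v$ of a column by $u$
never increases the norm of the column.  If $|a|^2 + t^2 |v|^2$ is
largest at the point $\omega$, with $t > 0$, then necessarily
$|u(\omega)| \leq |v(\omega)|$.  For small $t$, the function $a$ nearly
attains its norm at $\omega$.  So the points at which $|u| \leq |v|$
suffice to compute all norms.  With states in place of points the same
reasoning works for any operator space, and it is the heart of our
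proof.

In \S 2 we carry this out.  The only tools are the existence of norming
states, weak* compactness, and the inner product defined by a state.
In \S 3 we deduce the oplication theorem, with all of its supplementary
assertions.  Section 4 contains BRS, CES and BEZ.  We also show there
that the Shilov boundary can be left out altogether, if one is willing
to realize the multiplier algebra on another Hilbert space.

The steps on either side of the state argument are borrowed.
Definition \ref{dom} is modelled on the column condition of \cite{BEZ},
and the use of the matrix $y \oplus e$ in \S 3 comes from \cite{Bdual}.
The passage from states to a complete isometry in Proposition \ref{emb}
is of the kind used by Effros and Ruan in \cite{ER}.  Lemma \ref{mult}
is a Hilbert space version of the treatment of `order bounded' maps in
\cite[Theorem 4.10]{Bsh}.  What we believe to be new is Lemma
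\ref{state}, and the resulting Theorem \ref{order}.  All of these steps
are proved in full below.

\medskip

We end the introduction with notation, and with the definition of
$\M_l(X)$.  Let $M_{m,n}(X)$ be the $m \times n$ matrices over $X$; we
call $n$ their {\em width}.  Scalar matrices form $M_{m,n}$.  Linear
maps are applied to matrices entrywise.  If $X$ lies in a $C^*$-algebra
and $v, z$ have the same width, then
\begin{equation} \label{stack}
\left\Vert \col{v}{z} \right\Vert^2 = \Vert v^* v + z^* z \Vert .
\end{equation}
A complete isometry $\iota : X \rightarrow B(K,H)$ will be called {\em
nondegenerate} if $\iota(X) K$ spans a dense subspace of $H$.  In that
case an operator $S \in B(H)$ is determined by the products
$S \iota(x)$, $x \in X$.  For any complete isometry $\iota$, we let
$\Li(\iota)$ be the $C^*$-subalgebra of $B(H \oplus K)$ generated by the
operators
$$ \hat{\iota}(x) =
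\begin{bmatrix} 0 & \iota(x) \\ 0 & 0 \end{bmatrix} , \qquad x \in X . $$
The Shilov boundary is defined by the following universal property.

\begin{theorem} \label{ham}
{\rm (Hamana \cite{Ham}; see also \cite[\S 8.3]{BLM}.)}
Every operator space $X$ has a nondegenerate complete isometry
$J : X \rightarrow B(K_0,H_0)$ such that, for each complete isometry
$\iota : X \rightarrow B(K,H)$, there is a $*$-homomorphism
$\pi : \Li(\iota) \rightarrow \Li(J)$ with
$\pi \circ \hat{\iota} = \hat{J}$.
\end{theorem}

Here we have represented the linking algebra $\Li(J)$ of the boundary
faithfully and nondegenerately.  Its $1$-$2$ corner is the boundary
$\Te(X)$ itself.  Its $1$-$1$ corner $\E$ is densely spanned by products
beginning with a factor from $J(X)$, which is why $J$ is nondegenerate.

In \cite{Bsh}, $\M_l(X)$ consists of the bounded right module maps on
$\Te(X)$ that preserve $J(X)$.  It gets its operator algebra structure
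from the identification of the bounded right module maps with the left
multiplier algebra $LM(\E) = \{ S \in B(H_0) : S \E \subset \E \}$.
Since $S J(X) \subset J(X)$ implies $S \E \subset \E$, the definition
reads
$$ \M_l(X) = \{ S \in B(H_0) : S J(X) \subset J(X) \} , $$
with the product and matrix norms of $B(H_0)$.  Such an $S$ acts on $X$
by the rule $J(Sx) = S J(x)$.  The $C^*$-algebra of {\em adjointable}
multipliers is $\A_l(X) = \M_l(X) \cap \M_l(X)^*$.

\section{Columns, states, and the Shilov boundary.}

We begin with a way of comparing two matrices over an operator space $X$
which refers only to the matrix norms.

\begin{definition} \label{dom}
Let $u$ and $v$ be matrices over $X$ of the same width $p$.  We write
$u \preceq v$ if
$$ \left\Vert \col{u \beta}{z} \right\Vert \leq
\left\Vert \col{v \beta}{z} \right\Vert $$
for every $n$, every $\beta \in M_{p,n}$, and every matrix $z$ over $X$
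of width $n$.
\end{definition}

Clearly $u \preceq v$ implies $u \beta \preceq v \beta$ for scalar
matrices $\beta$.  Also, by (\ref{stack}), any complete isometry
$\iota : X \rightarrow B(K,H)$ satisfies
\begin{equation} \label{easy}
\iota(u)^* \iota(u) \leq \iota(v)^* \iota(v)
\quad \Longrightarrow \quad u \preceq v .
\end{equation}
The converse depends on $\iota$.  In the disk algebra the coordinate
function $\zeta$ satisfies $1 \preceq \zeta$, and the inequality
$1 \leq |\zeta|^2$ holds on the circle but not on the disk.  The next
lemma finds enough states that respect the relation.

\begin{lemma} \label{state}
Let $X$ be a subspace of a unital $C^*$-algebra $B$, and let
$a \in M_n(X)$.  There is a state $\varphi$ on $M_n(B)$ such that
$\varphi(a^* a) = \Vert a \Vert^2$, and such that
$\varphi(u^* u) \leq \varphi(v^* v)$ whenever $u \preceq v$ have width
$n$.
\end{lemma}

\begin{proof}
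Take finitely many pairs $u_i \preceq v_i$ of width $n$, and $t > 0$.
Put
$$ h = a^* a + t^2 \sum_j v_j^* v_j , $$
and choose a state $\varphi$ with $\varphi(h) = \Vert h \Vert$.  Fix
$i$, and let $z$ be the matrix formed by stacking $a$ and the $t v_j$
with $j \neq i$.  By (\ref{stack}),
$$ \varphi(t^2 u_i^* u_i + z^* z) \leq
\left\Vert \col{t u_i}{z} \right\Vert^2 \leq
\left\Vert \col{t v_i}{z} \right\Vert^2 = \Vert h \Vert
= \varphi(t^2 v_i^* v_i + z^* z) . $$
Hence $\varphi(u_i^* u_i) \leq \varphi(v_i^* v_i)$, for every $i$.  Since
$\varphi(h) = \Vert h \Vert \geq \Vert a \Vert^2$, we also have
$\varphi(a^* a) \geq \Vert a \Vert^2 - t^2 \sum_j \Vert v_j \Vert^2$.
As $t$ may be arbitrarily small, the weak* closed sets of states
$$ \{ \varphi : \varphi(u^* u) \leq \varphi(v^* v) \} , \qquad
\{ \varphi : \varphi(a^* a) \geq \Vert a \Vert^2 - \epsilon \} , $$
for $u \preceq v$ of width $n$ and $\epsilon > 0$, have the finite
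intersection property.  By compactness some state lies in all of them.
\end{proof}

\begin{proposition} \label{emb}
Every operator space $X$ has a nondegenerate complete isometry
$\sigma : X \rightarrow B(K,H)$ such that
$\sigma(u)^* \sigma(u) \leq \sigma(v)^* \sigma(v)$ whenever
$u \preceq v$.
\end{proposition}

\begin{proof}
Place $X$ in any unital $C^*$-algebra $B$.  Fix $a \in M_n(X)$, and let
$\varphi$ be as in the lemma.  Let $H_a$ be the Hilbert space obtained
from the rows $M_{1,n}(B)$ and the semi-inner product $\varphi(d^* c)$,
and let $K_a \subset H_a$ be the image of the scalar rows.  The rows of a
matrix $c \in M_{m,n}(B)$ give a vector $\Lambda(c) \in H_a^m$, with
$\Vert \Lambda(c) \Vert^2 = \varphi(c^* c)$, and
$K_a^p = \Lambda(M_{p,n})$.  For $x \in M_{m,p}(X)$ and
$\beta \in M_{p,n}$ we have
$$ \Vert \Lambda(x \beta) \Vert^2 = \varphi(\beta^* x^* x \beta)
\leq \Vert x \Vert^2 \, \Vert \Lambda(\beta) \Vert^2 . $$
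The case $m = p = 1$ shows that
$\sigma_a(x) \Lambda(\beta) = \Lambda(x \beta)$ defines a linear map
$\sigma_a : X \rightarrow B(K_a,H_a)$.  The same formula then holds for
matrices, so $\sigma_a$ is completely contractive.  It preserves the
norm of $a$, since $\Lambda(I_n)$ is a unit vector and
$\Vert \sigma_a(a) \Lambda(I_n) \Vert^2 = \varphi(a^* a) =
\Vert a \Vert^2$.  If $u \preceq v$ have width $p$, and
$\beta \in M_{p,n}$, then $u \beta \preceq v \beta$ have width $n$.  By
the choice of $\varphi$,
$$ \Vert \sigma_a(u) \Lambda(\beta) \Vert = \Vert \Lambda(u \beta) \Vert
\leq \Vert \Lambda(v \beta) \Vert
= \Vert \sigma_a(v) \Lambda(\beta) \Vert . $$
That is, $\sigma_a(u)^* \sigma_a(u) \leq \sigma_a(v)^* \sigma_a(v)$.  Now
let $\sigma$ be the direct sum of the $\sigma_a$ over all square matrices
$a$.  Take $K = \oplus_a K_a$, and let $H$ be the closed span of
$\sigma(X) K$.
\end{proof}

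The following is our one use of the universal property of the boundary.

\begin{theorem} \label{order}
For matrices $u, v$ over $X$ of the same width, $u \preceq v$ if and only
if $J(u)^* J(u) \leq J(v)^* J(v)$.
\end{theorem}

\begin{proof}
One direction is (\ref{easy}).  If $u \preceq v$, then
$\hat{\sigma}(u)^* \hat{\sigma}(u) \leq \hat{\sigma}(v)^* \hat{\sigma}(v)$
by Proposition \ref{emb}.  Apply the $*$-homomorphism
$\Li(\sigma) \rightarrow \Li(J)$ of Theorem \ref{ham} to this inequality.
\end{proof}

\section{The oplication theorem.}

We recall the terminology of \cite[\S 5]{Bsh}.

\begin{definition} \label{opl}
Let $X$ and $Y$ be operator spaces.  A bilinear map
$\circ : Y \times X \rightarrow X$ is an {\em oplication} with identity
$e \in Y$ when
\begin{itemize}
\item[(1)] $\Vert y \circ x \Vert \leq \Vert y \Vert \, \Vert x \Vert$
for $y \in M_n(Y)$, $x \in M_n(X)$ and all $n$, where
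$y \circ x = [\sum_k y_{ik} \circ x_{kj}]$; and
\item[(2)] $\Vert e \Vert \leq 1$, and $e \circ x = x$ for $x \in X$.
\end{itemize}
\end{definition}

By adding zero rows and columns, one sees that (1) also holds for
rectangular matrices.

\begin{theorem} \label{main}
{\rm (The oplication theorem \cite[Theorem 5.2]{Bsh}.)}
Let $\circ$ be an oplication of $Y$ on $X$ with identity $e$.  There is
exactly one map $\theta : Y \rightarrow \M_l(X)$ satisfying
$\theta(y) x = y \circ x$ for $y \in Y$ and $x \in X$.  It is linear and
completely contractive, and $\theta(e) = 1$.  Furthermore:
\begin{itemize}
\item[(i)] If $Y$ is an algebra with identity $e$, then $\theta$ is a
homomorphism precisely when $\circ$ is a module action.
\item[(ii)] If $Y$ is an operator system or $C^*$-algebra with identity
$e$, then $\theta$ is a completely positive $*$-linear map into
$\A_l(X)$.
\end{itemize}
\end{theorem}

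We first convert inequalities into operators.  An $m \times m$ matrix
$T = [T_{ij}]$ of linear maps on $X$ acts on any matrix $x$ over $X$ with
$m$ rows, by $Tx = [\sum_k T_{ik}(x_{kj})]$.

\begin{lemma} \label{mult}
Let $\iota : X \rightarrow B(K,H)$ be either $J$ or the map $\sigma$ of
Proposition {\rm \ref{emb}}.  For $T$ as above, the following are
equivalent:
\begin{itemize}
\item[(i)] $Tx \preceq x$ for every matrix $x$ over $X$ with $m$ rows.
\item[(ii)] There is a contraction $S \in M_m(B(H))$ with
$S_{ij} \iota(x) = \iota(T_{ij} x)$ for all $i, j$ and $x \in X$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i).  Take columns $x_1, \ldots, x_n \in M_{m,1}(X)$ and vectors
$\xi_1, \ldots, \xi_n \in K$, and put $x = [x_1 \; \cdots \; x_n]$.  By
\S 2 we have $\iota(Tx)^* \iota(Tx) \leq \iota(x)^* \iota(x)$, and so
$$ \Big\Vert \sum_k \iota(T x_k) \xi_k \Big\Vert \leq
\Big\Vert \sum_k \iota(x_k) \xi_k \Big\Vert . $$
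The sums on the right form a dense subspace of $H^m$.  Hence
$\sum_k \iota(x_k) \xi_k \mapsto \sum_k \iota(T x_k) \xi_k$ is well
defined, and extends to a contraction $S$ on $H^m$.  Testing $S$ on
columns with one nonzero entry gives (ii).  Conversely, (ii) gives
$\iota(Tx) = S \iota(x)$ for matrices $x$, and (i) follows from
(\ref{easy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y \in M_m(Y)$ with $\Vert y \Vert \leq 1$.  For $x \in M_{m,p}(X)$,
$\beta \in M_{p,n}$ and $z \in M_{k,n}(X)$, we have
\begin{equation} \label{diag}
\col{(y \circ x) \beta}{z} =
\begin{bmatrix} y & 0 \\ 0 & e \otimes I_k \end{bmatrix} \circ
\col{x \beta}{z} .
\end{equation}
The block diagonal matrix has norm at most $1$, so $y \circ x \preceq x$.
Lemma \ref{mult} gives a contraction $S \in M_m(B(H_0))$ with
$S_{ij} J(x) = J(y_{ij} \circ x)$ for $x \in X$.

Taking $m = 1$ and scaling, we get for each $y \in Y$ an operator
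$\theta(y) \in \M_l(X)$ with $\theta(y) J(x) = J(y \circ x)$.  Since $J$
is nondegenerate, this equation determines $\theta(y)$.  It follows that
$\theta$ is unique and linear, that $\theta(e) = 1$, and that the
contraction $S$ above is $[\theta(y_{ij})]$.  So $\theta$ is completely
contractive.

For (i), compare
$\theta(y) \theta(y') J(x) = J(y \circ (y' \circ x))$ with
$\theta(y y') J(x) = J((y y') \circ x)$.  For (ii), recall that a unital
complete contraction from an operator system into $B(H_0)$ is completely
positive and $*$-linear \cite[Chapters 2 and 3]{P}.  Thus
$\theta(y)^* = \theta(y^*) \in \M_l(X)$, and so $\theta(y) \in \A_l(X)$.
In particular $J(y \circ x)^* J(x') = J(x)^* J(y^* \circ x')$ for
$x, x' \in X$, which is adjointability in the sense of
\cite[Definition 4.5]{Bsh}.
\end{proof}

\medskip

\noindent {\bf Remark.}  The version for approximate identities
\cite[Theorem 5.7]{Bsh} has the same proof.  Suppose that in place of $e$
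there is a net $(e_\lambda)$ in the unit ball of $Y$ with
$e_\lambda \circ x \rightarrow x$ for each $x \in X$.  With $e_\lambda$
in place of $e$, the right side of (\ref{diag}) converges to the left
side, so again $y \circ x \preceq x$.  We obtain a unique complete
contraction $\theta$ as before.  If $Y$ is an algebra, then $\theta$ is
multiplicative exactly when $\circ$ is associative.  If in that case $Y$
is a $C^*$-algebra, then $\theta$ maps into $\A_l(X)$, because a
contractive homomorphism of a $C^*$-algebra into $B(H_0)$ preserves
adjoints.

\section{Applications to the characterization theorems.}

The proof of Theorem \ref{main} used only two facts about $J$: its
nondegeneracy and Lemma \ref{mult}.  Both hold for $\sigma$, which was
constructed without Theorem \ref{ham}.  So the first two corollaries
below are independent of Hamana's theorem.

\begin{corollary} \label{ces}
{\rm (Cf.\ \cite{CES} and \cite[Corollary 5.3]{Bsh}.)}
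Let $\sigma : X \rightarrow B(K,H)$ be as in Proposition {\rm \ref{emb}}.
For every oplication of an operator space $Y$ on $X$ there is a unique
complete contraction $\Phi : Y \rightarrow B(H)$ with
$\sigma(y \circ x) = \Phi(y) \sigma(x)$, and $\Phi(e) = I_H$.  If $Y$ is
an algebra and $\circ$ is a module action, then $\Phi$ is a homomorphism.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{main} with $\sigma$ in place of $J$.
\end{proof}

\begin{corollary} \label{brs}
{\rm (BRS \cite{BRS}.)}
Let $A$ be an operator space and an algebra with an identity $e$ of norm
$1$.  If $\Vert ab \Vert \leq \Vert a \Vert \, \Vert b \Vert$ for all
$a, b \in M_n(A)$ and all $n$, then there is a completely isometric
unital homomorphism of $A$ into some $B(H)$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{ces} with $X = Y = A$.  For $a \in M_n(A)$ we have
$\sigma(a) = \Phi(a) \sigma(e \otimes I_n)$, whence
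$\Vert a \Vert \leq \Vert \Phi(a) \Vert$.
\end{proof}

\begin{corollary} \label{bez}
{\rm (BEZ \cite{BEZ}.)}
A linear map $T : X \rightarrow X$ is given by an element of the unit
ball of $\M_l(X)$ if and only if
$$ \left\Vert \col{Tx}{z} \right\Vert \leq
\left\Vert \col{x}{z} \right\Vert , \qquad
x, z \in M_n(X), \; n \geq 1 , $$
where $T$ is applied entrywise.
\end{corollary}

\begin{proof}
Suppose that the inequality holds.  Adding zero rows and columns extends
it to any $x, z$ of equal width.  Since $(Tx) \beta = T(x \beta)$, we get
$Tx \preceq x$ for every row $x$, and Lemma \ref{mult} applies with
$m = 1$.  Conversely, if $J(Tx) = S J(x)$ for a contraction $S$, then
$J(Tx)^* J(Tx) \leq J(x)^* J(x)$ for all matrices $x$, and we use
(\ref{easy}).
\end{proof}

\medskip

\noindent {\bf Remark on the role of the boundary.}  The existence of $J$
is usually proved by way of the injective envelope, so one may ask
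whether part of the work has been moved into Theorem \ref{ham}.  To see
that it has not, consider the operator algebra
$$ \M^\sigma = \{ S \in B(H) : S \sigma(X) \subset \sigma(X) \} . $$
By nondegeneracy, both $\M^\sigma$ and $\M_l(X)$ may be viewed as
algebras of linear maps on $X$.  By Lemma \ref{mult}, the unit balls of
$M_m(\M^\sigma)$ and $M_m(\M_l(X))$ are then the same set, namely the
matrices $T$ with $Tx \preceq x$ for all $x$.  So the two algebras
coincide, together with their matrix norms.  One may therefore take
$\M^\sigma$ as the definition of the left multiplier algebra.  All of
Theorem \ref{main} then follows from Lemma \ref{state}, Proposition
\ref{emb} and Lemma \ref{mult}, and Hamana's theorem serves only to match
this definition with the original one.

\end{document}
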